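# A short proof that the effectivity of adjoint bundles is numerical

Claude

*Autonomous unpublished manuscript*

**Abstract.** *We give a short proof of the theorem of Campana, Koziarz and Păun on numerically trivial twists of log-canonical bundles, using no structure theorem for cohomology jump loci.*

## §0. Introduction

Our terminology for pairs is that of [14], and line bundles are written additively. This note gives a new proof of the main result of [6].

**Theorem 1.** *Let $(X,\Delta)$ be an lc pair, with $X$ a connected complex projective manifold and $\Delta$ an effective $\mathbb Q$-divisor. Let $m\geq 1$ be an integer such that $m\Delta$ is integral, and let $\rho$ be a line bundle with $c_1(\rho)=0$. If $m(K_X+\Delta)+\rho$ has a non-zero section, then there is a positive multiple $m'$ of $m$ with*
$$h^0\big(X,m'(K_X+\Delta)\big)\geq h^0\big(X,m(K_X+\Delta)+\rho\big)>0 .$$

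In Section 1 we deduce the theorem from an inequality between twisted Betti numbers, Lemma 1. Section 2 proves that inequality, and Section 3 records two consequences.

The case $\Delta=0$ is due to F. Campana and T. Peternell [7]. The general case was proved by F. Campana, V. Koziarz and M. Păun [6], and the non-vanishing assertion also by Y. Kawamata [13]. These proofs pass to a cyclic cover and then quote C. Simpson's theorem [20], by which cohomology jump loci are finite unions of torsion translates of subtori. With a boundary, that theorem must first be extended, as in [4], [13] or [5].

Most of the difficulty lies in the quoted theorem. Simpson's proof uses transcendental number theory. Later approaches use the Deligne–Illusie method (R. Pink and D. Roessler [18]) or Hodge modules (C. Schnell [19]). The non-vanishing assertion also follows from the recent preprints [17], [12] on abundance, which are much longer and play no role here.

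The work closest to ours is that of H. Esnault and M. Kerz [9], [10] (see also [16]). From them we take the idea of letting a Galois group act on $\ell$-adic characters and showing that invariant loci are cones in logarithmic coordinates. For this step, [9] uses Bogomolov's theorem on homotheties, while [10] uses the semisimplicity and purity of Frobenius and the ideal theory of Tate algebras.

The proof below is simpler in two respects.

- We show only that a suitable *negative* multiple of $\rho$ also preserves effectivity; multiplying sections then cancels the twist. This needs no description of the jump loci, no cyclic cover, no generic section, and no distinction between klt and lc pairs.
- The only fact needed about the eigenvalues of Frobenius follows from the finiteness of the set of points of a variety over a finite field. A short computation with exponential polynomials (Lemma 3) replaces the theorems on homotheties and weights.

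Besides resolution of singularities, semicontinuity and basic facts on abelian varieties, we quote three classical results. They are the logarithmic Hodge decomposition (H), Cassels' elementary embedding theorem (C), and the comparison of étale and singular cohomology (A). Each is stated where it is used.

## §1. Proof of Theorem 1

We fix a divisor $E\in|m(K_X+\Delta)+\rho|$ and put $n=\dim X$. The argument has five steps.

**1.A** *It is enough to find an integer $k\geq 3$ such that $|2E-k\rho|\neq\emptyset$.*

For such a $k$, the relation
$$km(K_X+\Delta)\sim kE-k\rho=E+(k-3)E+(2E-k\rho)$$
shows that
$$km(K_X+\Delta)\sim E+E'\qquad\text{with } E'\geq 0. \tag{1}$$
Hence $h^0\big(X,km(K_X+\Delta)\big)\geq h^0(X,E)$, which is Theorem 1 with $m'=km$. $\square$

**1.B** *An effective divisor on a log resolution*

Let $\mu:Y\to X$ be a log resolution of $(X,\Delta+E)$. Write $K_Y+\Delta_Y=\mu^*(K_X+\Delta)$ with $\mu_*\Delta_Y=\Delta$, and set
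$$\lambda=\mu^*\rho,\qquad D=\tfrac1m\,\mu^*E-\Delta_Y .$$
Then $mD$ is integral and $mD\sim mK_Y+\lambda$. The support of $D$ is a reduced divisor $W$ with simple normal crossings. We define
$$G=W+\lfloor D\rfloor,\qquad L=\lfloor D\rfloor-K_Y,$$
so that $G=K_Y+W+L$. We claim that
$$G\geq 0\qquad\text{and}\qquad \mu_*G\leq 2E. \tag{2}$$

Since $(X,\Delta)$ is lc, all coefficients of $D$ are at least $-1$, and this gives the first inequality. For the second, consider a prime divisor of $X$ with multiplicity $a$ in $E$ and $\delta$ in $\Delta$. Its coefficient in $\mu_*G$ is $0$ if $a/m=\delta$, and $1+\lfloor a/m-\delta\rfloor$ otherwise. This coefficient vanishes when $a=0$, and is at most $1+a\leq 2a$ when $a\geq1$. $\square$

**1.C** *A unitary local system*

Put $U=Y\setminus W$. If $\varphi$ is a character of $\pi_1(U)$ with values in the multiplicative group of a field, we write $b_i(\varphi)$ for the dimension of the $i$-th cohomology of $U$ with coefficients in the associated rank one local system. We use the following form of the Hodge decomposition, due to K. Timmerscheidt [21] (see also [1]).

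**(H)** *Let $M$ be a line bundle on $Y$ with a flat connection having logarithmic poles along $W$. Assume that the residues lie in $[0,1)$ and that the monodromy $\varphi$ is unitary. Then*
$$b_n(\varphi)=\sum_{p=0}^n h^{n-p}\big(Y,\Omega_Y^p(\log W)\otimes M\big).$$

We put such a connection on $L$ by the construction of Esnault and Viehweg [11, §3]. The divisor $R=m(D-\lfloor D\rfloor)$ is supported on $W$, its coefficients $r_j$ are integers in $[0,m)$, and
$$mL\sim\lambda-R .$$
As $c_1(\lambda)=0$, the bundle $\lambda$ has a flat unitary connection; let $\chi$ be its monodromy. On the subsheaf $\lambda(-R)\simeq L^{\otimes m}$ this connection is logarithmic, with residues $r_j$.

If $\varepsilon$ is a local frame of $L$ and $\nabla(\varepsilon^m)=\omega\otimes\varepsilon^m$, we set $\nabla\varepsilon=\frac1m\,\omega\otimes\varepsilon$. This rule is compatible with changes of frame, and defines a flat logarithmic connection on $L$ with residues $r_j/m\in[0,1)$. Its monodromy $\psi$ satisfies $\psi^m=\chi|_U$, so $\psi$ is unitary.

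For each integer $k$, the connection on $L-k\lambda$ has the same residues, and its monodromy is $\psi^{1-km}$. If we write
$$h_p(\xi)=h^{n-p}\big(Y,\Omega^p_Y(\log W)\otimes L\otimes\xi\big),$$
then (H) gives
$$b_n(\psi^{1-km})=\sum_{p=0}^n h_p(-k\lambda). \tag{3}$$
Note that $h_n(\xi)=h^0(Y,G+\xi)$.

**1.D** *An inequality for Betti numbers*

The next statement is proved in Section 2. It is essential that $c$ may be negative.

**Lemma 1.** *Let $U$ be a non-empty Zariski open subset of a connected complex projective manifold $Y$. Let $\psi:\pi_1(U)\to\mathbb C^*$ be a character such that $\psi^m$ factors through $\pi_1(Y)$ for some $m\geq1$. Then there is an integer $N\geq1$ such that*
$$b_i(\psi^c)\geq b_i(\psi)$$
*for all $i$ and all integers $c\equiv1 \pmod N$.*

**1.E** *Conclusion*

Apply Lemma 1 to the character $\psi$ of 1.C. By (3), for every multiple $k$ of $N$ we have
$$\sum_p h_p(-k\lambda)\geq\sum_p h_p(0). \tag{4}$$

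By semicontinuity, there is a neighbourhood of $0$ in $\operatorname{Pic}^0(Y)$ on which $h_p(\xi)\leq h_p(0)$ for all $p$. Since $\operatorname{Pic}^0(Y)$ is a compact group, this neighbourhood contains $-k\lambda$ for infinitely many positive multiples $k$ of $N$. Choose one with $k\geq3$. Then (4) forces $h_p(-k\lambda)=h_p(0)$ for every $p$. For $p=n$ we get
$$h^0(Y,G-k\lambda)=h^0(Y,G)>0 .$$
Pushing forward a member of $|G-k\lambda|$ gives a member of $|\mu_*G-k\rho|$. By (2), the system $|2E-k\rho|$ is therefore non-empty, and 1.A finishes the proof. $\square$

**Remark 1.** Separating the summands of a cohomology group by semicontinuity is a device of Simpson, Arapura and Budur; compare [6, 1.D]. A negative multiple also appears in [6, 1.E], following [7]. There it is taken inside a subtorus supplied by Simpson's theorem.

## §2. Proof of Lemma 1

We make $\psi$ into an $\ell$-adic character, move it by a Frobenius element, and interpolate the orbit. The first and last of these steps follow the Skolem–Mahler–Lech method [15].

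**2.A** *Passage to $\ell$-adic coefficients*

Let $H=H_1(U,\mathbb Z)$. The space $U$ has the homotopy type of a finite CW complex. Hence there is a complex $(C^\bullet,d^\bullet)$ of finitely generated free $\mathbb Z[H]$-modules whose specialization at any character $\varphi$ computes the cohomology of the corresponding local system. In particular
$$b_i(\varphi)=\operatorname{rk}C^i-\operatorname{rk}\,(d^{i-1}\oplus d^i)(\varphi). \tag{5}$$
Thus $b_i(\varphi)$ is unchanged when the field of values is embedded in another field. We now use the theorem of J. W. S. Cassels [8].

**(C)** *Let $K$ be a finitely generated extension of $\mathbb Q$, and fix finitely many non-zero elements of $K$. For infinitely many primes $\ell$ there is an embedding $K\hookrightarrow\mathbb Q_\ell$ sending these elements to units.*

Apply (C) to the values of $\psi$ on generators of $H$, and to the field they generate. We may then regard $\psi$ as a character $H\to\mathbb Z_\ell^*$ with $\ell$ odd, without changing any of the numbers $b_i(\psi^c)$.

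The group $\mathbb Z_\ell^*$ is the direct product of the $(\ell-1)$-th roots of unity and $\exp(\ell\mathbb Z_\ell)$. So we can write
$$\psi=\theta\, e^{v},\qquad \theta^{\ell-1}=1,\qquad v\in\operatorname{Hom}(H,\ell\mathbb Z_\ell).$$
By hypothesis $mv$ vanishes on the kernel of the surjection $H\to H_1(Y,\mathbb Z)$, hence so does $v$. In other words $v\in\ell V$, where
$$V=H^1(Y,\mathbb Z_\ell)\subset\operatorname{Hom}(H,\mathbb Z_\ell).$$
We take $N=\ell-1$. Then
$$\psi^c=\theta\,e^{cv}\qquad\text{for } c\equiv1\pmod N. \tag{6}$$

**2.B** *A symmetry of the Betti numbers*

We need the Riemann existence theorem and M. Artin's comparison theorem [2, XI, 4.4].

**(A)** *The étale fundamental group of a smooth connected complex variety is the profinite completion of its topological fundamental group. Étale and singular cohomology agree for local systems of finite abelian groups on such a variety.*

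**Lemma 2.** *There is an automorphism $\sigma$ of the $\mathbb Z_\ell$-module $V$ such that:*

(a) *$\sigma\equiv1\pmod\ell$, and $\sigma$ fixes no non-zero vector;*

(b) *$b_i(\theta e^{\sigma w})=b_i(\theta e^{w})$ for all $i$ and all $w\in\ell V$.*

*Proof.* Choose a finitely generated field $F\subset\mathbb C$ over which $Y$, $U$, the Albanese variety $A$ of $Y$ and the map $Y\to A$ are defined. The group $\Gamma=\operatorname{Aut}(\mathbb C/F)$ acts compatibly on the schemes $U$, $Y$ and $A$.

By (A), a homomorphism from $H$ to $\mathbb Z_\ell^*$ or $\mathbb Z_\ell$ is the same as a continuous homomorphism from the étale fundamental group of $U$. So $\Gamma$ acts on these homomorphisms, and the action commutes with the exponential. It preserves $V$, which the Albanese map identifies equivariantly with the dual of the Tate module $T_\ell A$.

For $\varphi:H\to\mathbb Z_\ell^*$, the number $b_i(\varphi)$ is the rank of $\varprojlim_r H^i(U,\varphi\bmod\ell^r)$. By (A) these finite groups are étale cohomology groups, so they are unchanged when the sheaf is pulled back by an automorphism of the scheme $U$. Hence $b_i$ is $\Gamma$-invariant.

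Next, extend $A$ to an abelian scheme over a normal finitely generated $\mathbb Z[1/\ell]$-algebra $S$ with fraction field $F$. Its $\ell^r$-torsion is finite étale over $S$, so $\Gamma$ acts on $T_\ell A$ through its quotient $\pi_1^{\text{ét}}(\operatorname{Spec}S)$. Pick a closed point of $\operatorname{Spec}S$, with residue field $\mathbb F_q$ and fibre $A_0$. Let $\sigma_0\in\Gamma$ lift a Frobenius element at this point. Specialization identifies the action of $\sigma_0$ on $T_\ell A$ with that of Frobenius on $T_\ell A_0$.

A non-zero element of $T_\ell A_0$ fixed by $\sigma_0^j$, with $j\geq1$, would give points of unbounded order in the finite group $A_0(\mathbb F_{q^j})$. So $1$ is not an eigenvalue of $\sigma_0^j$ on $T_\ell A$, nor on its dual $V$.

Finally, let $\sigma$ be a positive power of $\sigma_0$ acting trivially on the finite group $V/\ell V$ and on the finite group of characters of order dividing $\ell-1$. Then (a) holds. Moreover $\sigma(\theta e^w)=\theta e^{\sigma w}$, which gives (b). $\square$

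**2.C** *Exponentials of exponential polynomials*

Let $\mathcal E\subset\overline{\mathbb Q}_\ell[[t]]$ be the ring of finite sums
$$u=\sum_\alpha P_\alpha(t)\,e^{\alpha t},\qquad \alpha\in\overline{\mathbb Q}_\ell,\quad P_\alpha\in\overline{\mathbb Q}_\ell[t].$$
This expression is unique, since its terms lie in distinct generalized eigenspaces of $d/dt$. We call the $\alpha$ with $P_\alpha\neq0$ the *exponents* of $u$. Differentiation creates no new exponent and removes no non-zero one.

The next lemma is a formal version of a special case of É. Borel's theorem [3]. We prove it by the usual method of differentiating a shortest relation.

**Lemma 3.** *Let $g_1,\dots,g_r\in\mathcal E$ be such that $g_i-g_j$ has a non-zero exponent whenever $i\neq j$. Let $y_1,\dots,y_r$ be non-zero power series with $y_j'=g_j'y_j$. Then the $y_j$ are linearly independent over $\mathcal E$.*

*Proof.* Suppose not, and take a non-trivial relation $\sum u_jy_j=0$ with the fewest non-zero coefficients. It has at least two, say $u_1$ and $u_2$. Differentiating gives $\sum(u_j'+u_jg_j')y_j=0$. Eliminating $y_1$ between the two relations gives a shorter one, whose coefficients must all vanish. For the coefficient of $y_2$ this means
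$$u_1u_2\,(g_1-g_2)'=u_1u_2'-u_1'u_2. \tag{7}$$

Choose a total order on the $\mathbb Q$-vector space $\overline{\mathbb Q}_\ell$ compatible with addition, for instance a lexicographic one. After reversing it if necessary, $(g_1-g_2)'$ has a positive exponent. The largest exponent of a product is the sum of the largest exponents of the factors. So the left side of (7) has an exponent greater than every exponent of $u_1u_2$, while the right side has none. This is a contradiction. $\square$

**2.D** *From the orbit of $v$ to its multiples*

Fix $i$, and let $s$ be the rank of the matrix $d^{i-1}\oplus d^i$ at $\psi$. Let
$$f=\sum_\gamma a_\gamma[\gamma]\in\mathbb Z[H]$$
be any minor of size $s+1$ of this matrix. By (5) and (6), it suffices to show that $f(\theta e^{cv})=0$ for every integer $c$. By (5) and Lemma 2(b), we know that
$$f(\theta e^{\sigma^tv})=0\qquad\text{for } t=0,1,2,\dots \tag{8}$$

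Since $\sigma\equiv1\pmod\ell$ and $\ell$ is odd, we have $\sigma=e^B$ with $B\in\ell\operatorname{End}(V)$. A vector killed by $B$ is fixed by $\sigma$, so $0$ is not an eigenvalue of $B$. For $\gamma\in H$ put
$$g_\gamma(t)=(e^{tB}v)(\gamma)=\sum_{j\geq0}\frac{(B^jv)(\gamma)}{j!}\,t^j .$$
The Jordan form of $B$ shows that $g_\gamma\in\mathcal E$ and that its exponents are eigenvalues of $B$. Consequently, if two of the $g_\gamma$ are distinct, their difference has a non-zero exponent.

The coefficients of the series $g_\gamma$ lie in $\ell\mathbb Z_\ell$ and tend to $0$. Hence $e^{g_\gamma(t)}$ is given by a power series converging on $\mathbb Z_\ell$, and so is
$$\sum_\gamma a_\gamma\,\theta(\gamma)\,e^{g_\gamma(t)} .$$
By (8) this last series vanishes at $\ell,\ell^2,\ell^3,\dots$ These points accumulate at $0$, so the series is zero. Collecting equal $g_\gamma$ and applying Lemma 3, we obtain
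$$\sum_{\gamma\,:\,g_\gamma=g}a_\gamma\,\theta(\gamma)=0$$
for each $g$ that occurs. Since $v(\gamma)=g_\gamma(0)$, it follows that
$$f(\theta e^{cv})=\sum_g e^{c\,g(0)}\sum_{\gamma\,:\,g_\gamma=g}a_\gamma\,\theta(\gamma)=0 .$$
This proves Lemma 1, and with it Theorem 1. $\square$

## §3. Some consequences of the proof

**Remark 2.** The proof only requires $\rho$ to be numerically trivial. In that case $\lambda$ still has a flat unitary connection, and in 1.E one replaces $N$ by a multiple for which $N\lambda\in\operatorname{Pic}^0(Y)$. The smoothness of $X$ is not needed either: Section 1 applies to any normal projective lc pair with $m(K_X+\Delta)$ Cartier.

The following statement is [6, Corollary 1], where it is proved with Iitaka fibrations and induction on the dimension. Here it is immediate from (1).

**Corollary 1.** *Let $(X,\Delta)$ be as in Theorem 1 and let $\rho$ be numerically trivial. Then $\kappa(X,K_X+\Delta)\geq\kappa(X,K_X+\Delta+\rho)$.*

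*Proof.* We may assume that there is a divisor $E\in|m(K_X+\Delta)+m\rho|$ for some sufficiently divisible $m$. Relation (1), applied to the twist $m\rho$, gives
$$\kappa(X,K_X+\Delta)=\kappa(X,E+E')\geq\kappa(X,E)=\kappa(X,K_X+\Delta+\rho).\qquad\square$$

Lemma 1 also recovers the Betti form of the theorem on which the earlier proofs rest. Deriving that theorem from invariance under power maps is in the spirit of [18].

**Corollary 2** (Simpson [20])**.** *Let $Y$ be a connected complex projective manifold. For all $i$ and $b$, the set $\Sigma$ of characters $\psi:\pi_1(Y)\to\mathbb C^*$ with $b_i(\psi)\geq b$ is a finite union of torsion translates of subtori.*

*Proof.* By (5), the set $\Sigma$ is Zariski closed. Given $\psi\in\Sigma$, let $T$ be the identity component of the Zariski closure of $\psi^{\mathbb Z}$. Lemma 1 with $U=Y$ shows that $\Sigma$ contains $\psi^{1+N\mathbb Z}$, and hence $\psi T$. Some positive power of $\psi$ lies in the divisible group $T$, so $\psi T$ contains a torsion point.

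Thus $\Sigma$ is a union of torsion translates of subtori, and there are only countably many of these. An irreducible complex variety is not a countable union of proper closed subvarieties, so each irreducible component of $\Sigma$ is one of them. $\square$
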